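\documentclass[11pt,reqno,a4paper]{article}
\usepackage[left=3cm,right=3cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbf X}
\newcommand{\LL}{\mathbb L}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Uniqueness and non-uniqueness for quasilinear rough partial differential equations with compressible transport noise}
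\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\dd u-\dv(a(t,x,u)\nabla u)\dd t=\dd\X\cdot\nabla u$ on $\T^d$. The matrix $a$ is uniformly elliptic, measurable in $(t,x)$ and Lipschitz in $u$, and $\X$ is a geometric rough vector field of H\"older regularity $\alpha>1/3$ with arbitrary divergence. We prove uniqueness, comparison and $L^1$-stability in the whole energy class, in every dimension, for initial data in $L^p$, where $p<\infty$ depends only on the dimension and the ellipticity. All $L^2$ data are allowed if $d=1$, or if $a$ is Lipschitz in $x$. Some restriction of this kind is necessary: for $d\geq2$, $\alpha<1/2$ and any finite $p$, we construct an equation with two energy solutions starting from the same $L^p$ datum. The positive results rest on a factorization of the Jacobian of the flow, which also gives a De Giorgi--Nash estimate whose spatial exponent does not depend on the noise.
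\end{abstract}

\noindent{\small\textit{Mathematics Subject Classification (2020) ---} 60L50, 35K59, 35A02, 35B65, 60H15.\\
\textit{Keywords and phrases ---} rough partial differential equations, quasilinear equations, transport noise, non-uniqueness, De Giorgi--Nash estimates.}

\tableofcontents

\section{Introduction}

This paper is about uniqueness for the Cauchy problem
\begin{equation}\label{problem}
\left\{\begin{aligned}
&\dd u-\dv\big(a(t,x,u)\nabla u\big)\dd t=\dd\X\cdot\nabla u\quad\text{on }[0,T]\times\T^d,\\
&u_0=u^0\in L^2(\T^d),
\end{aligned}\right.
\end{equation}
where $\X$ is a geometric enhancement of a vector field $X_t(x)$ that is $\alpha$-H\"older in time, $\alpha\in(1/3,1/2]$. We keep the framework of Hocquet \cite{H}, starting with his hypothesis on the diffusion matrix.

\begin{assumption}\label{ass:A}
The map $a\colon[0,T]\times\T^d\times\R\to\R^{d\times d}$ is measurable, and $z\mapsto a(t,x,z)$ is $C^1$. Its values are symmetric matrices with eigenvalues in $[\lambda,\lambda^{-1}]$, for a fixed $\lambda>0$.
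\end{assumption}

Like the uniqueness proofs in \cite{H}, ours use in addition the bound
\begin{equation}\label{lip}
|a(t,x,z)-a(t,x,z')|\leq L|z-z'|,\qquad\text{for some }L>0.
\end{equation}

A solution in the energy space $L^\infty(L^2)\cap L^2(W^{1,2})$ always exists \cite[Theorem 1.9]{H}. It is unique if $\dv X=0$ \cite[Theorem 1.10]{H}. For $\dv X\neq0$, uniqueness is obtained in \cite[Theorem 1.12]{H} under three restrictions: $d=1$, the noise has a fourth spatial derivative, and the gradients of both solutions satisfy a Ladyzhenskaya--Prodi--Serrin (LPS) condition. Such solutions are constructed there for short times, when $u^0\in W^{1,2}$ and $a$ is $C^1$ in $x$.

We remove these three restrictions. The only condition that remains is an integrability requirement on $u^0$, and it is needed only when $d\geq2$ and $a$ is irregular in $x$. We then show that in this last case uniqueness for general $L^2$ data is false.

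\paragraph*{Comparison with earlier work}
The variational theory of rough PDEs originates in \cite{BG,DGHT}. Linear parabolic equations are treated in \cite{HH,HN}, and \cite{HN} includes a Moser bound. The survey \cite[Section 4.2.2]{HHN} reports uniqueness for \eqref{problem} only in the two cases above, even when $a=a(u)$. The more recent papers \cite{GLN,NV} extend the theory to irregular drifts and to rougher inputs, for transport and continuity equations.

Our method is to compose the solution with the flow of the noise, as Caruana and Friz did in \cite{CF}. The usual form of this argument differentiates the Jacobian of the flow, and so asks for more spatial regularity than is assumed in \cite{H}. Proposition \ref{pro:factor} is designed to avoid that loss. It produces a weight for the $L^1$ estimate, which takes the place of the solution of the backward dual equation used in \cite{HNS,H}.

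\paragraph*{Stochastic literature}
For Brownian noise in conservative form and diffusions independent of $x$, there is a theory of entropy and kinetic solutions which allows degeneracy \cite{FG,DG}. The closest work to ours is that of Agresti, Sauerbrey and Veraar \cite{ASV}. For Brownian transport noise with $C^{3+\delta}$ coefficients, they combine the stochastic flow with the De Giorgi--Nash theorem. They deduce that there is a unique global regular solution when $a=a(u)$ and the datum is H\"older continuous. Their H\"older exponent is random in general, and they ask whether it can be chosen deterministic \cite[Section 1.2]{ASV}. Theorem \ref{thm:holder} gives a noise-independent exponent for \eqref{problem}. We do not treat their It\^o setting with general adapted coefficients.

\paragraph*{Borrowed techniques}
The flow estimate of Appendix \ref{app} follows Davie \cite{Davie} and Bailleul--Riedel \cite{BR}. The dyadic construction in Section \ref{sec:factor} is in the spirit of Lyons--Victoir \cite{LV}. Section \ref{sec:holder} adapts De Giorgi's iteration and Moser's logarithmic estimate \cite{LSU,Moser}. In Section \ref{sec:unique}, the regularization of the positive part plays the same role as in \cite{HZ,H}, and the use of a convex function of a solution with small oscillation to control its gradient goes back to Ladyzhenskaya and Ural'tseva, see \cite{LSU}. The singular solution of Section \ref{subsec:singular} is a parabolic variant of Meyers' example \cite{Meyers}.

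\paragraph*{Organization of the paper}
The rest of this section fixes the setting and states the results. Section \ref{sec:prelim} lists the facts that we quote. The Jacobian is factorized in Section \ref{sec:factor}. H\"older continuity, uniqueness and non-uniqueness are proved in Sections \ref{sec:holder}, \ref{sec:unique} and \ref{sec:non}, respectively.

\subsection{Notation}
We let $\T^d=(\R/2\pi\mathbb Z)^d$. Spatial norms are written $|\cdot|_{L^p}$, $|\cdot|_{W^{k,p}}$, and $W^{-k,p}$ is normed by duality with $W^{k,p'}$. For a path $f$ we put $f_{st}=f_t-f_s$. For a two-index map we put $\delta f_{s\theta t}=f_{st}-f_{s\theta}-f_{\theta t}$ and $[f]_{\alpha,E}=\sup_{s<t}|f_{st}|_E/(t-s)^\alpha$. A \emph{control} is a continuous superadditive function $\omega(s,t)\geq0$. Parabolic cylinders are denoted by
\[Q_r=Q_r(t_0,y_0)=[t_0-r^2,t_0]\times B_r(y_0).\]
A \emph{cut-off} on a cylinder is a smooth function with values in $[0,1]$ that vanishes near the bottom and near the lateral boundary.

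\subsection{Unbounded rough drivers}
The \emph{canonical lift} of $X\in C^1([0,T];W^{3,\infty}(\T^d;\R^d))$ is the pair $(X,\LL)$ with $\LL_{st}=\int_s^t\dot X_r\cdot\nabla X_{sr}\,\dd r$. The following is \cite[Assumption 1.2]{H}.

\begin{assumption}\label{ass:X}
The pair $\X=(X,\LL)$ is the limit of a sequence of canonical lifts $\X(n)$ with respect to
\[\|\X\|_\alpha:=[X]_{\alpha,W^{3,\infty}}+[\LL]_{2\alpha,W^{2,\infty}}.\]
\end{assumption}

We fix such a sequence and set $R:=\sup_n\|\X(n)\|_\alpha$. Chen's relation reads $\delta\LL_{s\theta t}=X_{\theta t}\cdot\nabla X_{s\theta}$. The associated unbounded rough driver is
\[B^1_{st}=X^i_{st}\partial_i,\qquad B^2_{st}=\tfrac12X^i_{st}X^j_{st}\partial_{ij}+\LL^i_{st}\partial_i.\]

\subsection{Notion of solution and main results}

\begin{definition}[{\cite[Definition 1.7]{H}}]\label{def}
An \emph{energy solution} of \eqref{problem} is a weakly continuous path $u\colon[0,T]\to L^2$ with $u_0=u^0$ and $u\in L^2(0,T;W^{1,2})$, such that
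\[u^\natural_{st}:=u_{st}-\int_s^t\dv\big(a(r,\cdot,u_r)\nabla u_r\big)\dd r-(B^1_{st}+B^2_{st})u_s\]
satisfies $|u^\natural_{st}|_{W^{-3,2}}\leq\omega(s,t)^z$ for small $t-s$, with some control $\omega$ and some $z>1$.
\end{definition}

We begin with a regularity statement, which fixes the exponent $\gamma$ used afterwards.

\begin{theorem}[H\"older continuity]\label{thm:holder}
There is $\gamma=\gamma(d,\lambda)\in(0,1)$ such that, under Assumptions \ref{ass:A} and \ref{ass:X}, every energy solution satisfies
\begin{equation}\label{holder}
|u_t(x)-u_s(y)|\leq C_\tau|u^0|_{L^2}\big(|t-s|^\alpha+|x-y|\big)^\gamma,\qquad 0<\tau\leq s\leq t\leq T,
\end{equation}
where $C_\tau$ depends only on $\tau,d,\alpha,\lambda,R,T$.
\end{theorem}

Our main positive result is the following.

\begin{theorem}[Uniqueness and $L^1$-stability]\label{thm:unique}
Let Assumptions \ref{ass:A}, \ref{ass:X} and \eqref{lip} hold, and let $u^1,u^2$ be energy solutions with data $u^1_0,u^2_0\in L^2$. Suppose that one of the following is true:
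\begin{enumerate}[label=(\roman*)]
\item\label{i} $u^2_0\in L^{p_*}$, where $p_*=p_*(d,\lambda):=\max\{2,d/\gamma\}$;
\item\label{ii} $d=1$;
\item\label{iii} $a$ is Lipschitz in $x$, uniformly in $(t,z)$.
\end{enumerate}
Then
\begin{equation}\label{stab}
\sup_{t\in[0,T]}|(u^1_t-u^2_t)_\pm|_{L^1}\leq C\,|(u^1_0-u^2_0)_\pm|_{L^1}.
\end{equation}
The constant depends only on $d,\alpha,\lambda,L,R,T$ and, in the respective cases, on $|u^2_0|_{L^{p_*}}$, on $|u^2_0|_{L^2}$, or on the Lipschitz constant of $a$ in $x$. In particular, in each of these cases there is exactly one energy solution on $[0,T]$ with datum $u_0^2$.
\end{theorem}

Case \ref{i} covers bounded data in every dimension. Case \ref{ii} contains the one-dimensional uniqueness statements of \cite{H}. Case \ref{iii} covers $a=a(u)$ in every dimension, for all $L^2$ data.

One might expect \ref{i}--\ref{iii} to be superfluous, as they are when $\dv X=0$. The next theorem shows that they are not, and that \eqref{lip} cannot be relaxed to H\"older continuity.

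\begin{theorem}[Non-uniqueness]\label{thm:non}
Let $d\geq2$ and $\alpha\in(1/3,1/2)$. There are $T>0$, a matrix $a$ satisfying Assumption \ref{ass:A}, an input
\[X_t(x)=-Z_t\,(1-\cos x_2)\,e_2,\qquad Z\colon[0,T]\to\R,\]
with an enhancement satisfying Assumption \ref{ass:X}, and a datum $u^0$, for which \eqref{problem} has two distinct energy solutions. The example can be chosen with either of the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{a} The bound \eqref{lip} holds and $u^0\in L^p$, where $p\in[2,\infty)$ is prescribed.
\item\label{b} $u^0(x)=\sin x_1$, and for every $\epsilon\in(0,1)$ the matrix $a$ is $(1-\epsilon)$-H\"older in $z$, uniformly in $(t,x)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \ref{a} the ellipticity constant depends on $p$. Thus, for $d\geq2$ and $\alpha<1/2$, the only Lebesgue space of data that gives uniqueness for every $\lambda$ is $L^\infty$. We do not claim that $p_*(d,\lambda)$ is optimal for fixed $\lambda$. The path $Z$ is built for the purpose, and the examples do not address $\alpha=1/2$ or typical Brownian paths.
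\end{remark}

\subsection{Sketch of the proofs}
Along the flow of the noise, \eqref{problem} becomes
\begin{equation}\label{lagr_intro}
\rho\,\partial_tw=\dv\big(A(t,y,w)\nabla w\big),
\end{equation}
where $\rho$ is the Jacobian. We have no bound on either $\partial_t\rho$ or $\nabla\rho$. This matters, since for a general weight $\rho(t,y)$ bounded above and below, H\"older estimates fail \cite{CS}. We show that $\rho=e^gm$, with $g$ Lipschitz in space and $m$ Lipschitz in time. Each of the two factors is compatible with energy estimates, and Theorem \ref{thm:holder} follows.

Let $v$ be the difference of two solutions and $J$ the difference of their fluxes. Up to harmless terms, $\int m|v|$ grows at most at the rate $\int|\nabla g||J|$. On a cylinder of radius $r$ where \emph{one} of the solutions has small oscillation, we prove that $\iint|J|\lesssim r^{-1}\iint|v|$. Gronwall's lemma then applies if $1/r$ is integrable in time against a weight of order $t^\alpha$. This is checked in cases \ref{i} and \ref{ii}. In case \ref{iii}, $J$ is itself a divergence up to terms of order $|v|$, and a direct argument suffices.

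For the counterexample, note that $\frac{\dd}{\dd t}\int\rho v=\int v\,\partial_t\rho$. The dependence of $A$ on $w$ acts on $v$ as a drift of size $|\nabla w|$. If $|\nabla w|\gg1/r$ on a region of size $r$, this drift can hold a bump together and move it back and forth at frequency $r^{-2}$. When the motion is in phase with an oscillation of $\rho$ of amplitude $r^{2\alpha}$, the mass of the bump grows at the rate $r^{2\alpha-1}$. For $r=t^N$ with $N$ large, this rate is not integrable at $t=0$, and the bump can grow from zero.

\section{Preliminaries}\label{sec:prelim}

We call an input \emph{regular} if it is a canonical lift with $\|\X\|_\alpha\leq R$. For regular inputs, equations are understood in the usual weak sense and the usual chain rule is available. In Sections \ref{sec:prelim}--\ref{sec:unique} and in the appendix, constants may depend on $d,\alpha,\lambda,R,T$, but never on $\dot X$.

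We quote two results on rough PDEs. The first is the linear theory. Uniqueness is \cite[Theorem 5.3]{H}, see also \cite{HH,HN}. Convergence along subsequences is shown in \cite[Section 3]{H}, and uniqueness extends it to the whole sequence.

\begin{proposition}[Linear equations]\label{pro:linear}
Let $\bar a=\bar a(t,x)$ and $\X$ satisfy Assumptions \ref{ass:A} and \ref{ass:X}, and let $u^0\in L^2$. Then \eqref{problem} with $a=\bar a$ has a unique energy solution. It is the limit in $C([0,T];W^{-1,2})$ of the weak solutions of
\begin{equation}\label{approx}
\partial_tu^n=\dv(\bar a\nabla u^n)+\dot X(n)\cdot\nabla u^n,\qquad u^n_0=u^0.
\end{equation}
\end{proposition}

If $u$ is any energy solution of the quasilinear problem, we may apply this with $\bar a(t,x)=a(t,x,u_t(x))$. We call the resulting $u^n$ the \emph{frozen approximations} of $u$. They converge to $u$ whether or not the quasilinear problem has other solutions.

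The second result is \cite[Proposition 2.5]{H}, which originates in \cite{DGHT}. We need it only on time intervals where the input is regular.

\begin{proposition}[Remainder estimate]\label{pro:rem}
Let $p\in\{1,2\}$. Let $V\in C(L^p)$ solve $\partial_tV=F+\dot X\cdot\nabla V$ with a regular input and $F\in L^p(W^{-2,p})$. Put $V^\natural_{st}=V_{st}-\int_s^tF\,\dd r-(B^1_{st}+B^2_{st})V_s$. There are $c,C>0$, depending only on $d,\alpha,R$, such that for $t-s\leq c$
\[|V^\natural_{st}|_{W^{-3,p}}\leq C\Big((t-s)^{3\alpha}\sup_{[s,t]}|V|_{L^p}+(t-s)^\alpha\int_s^t|F|_{W^{-2,p}}\dd r\Big).\]
\end{proposition}

We also use the parabolic Sobolev inequality \cite[Chapter II, \S3]{LSU}. If $f$ vanishes on the lateral boundary of a cylinder of any height, then
\begin{equation}\label{sobolev}
\|f\|^2_{L^{2+4/d}_{t,y}}\leq C_d\Big(\sup_t\int f^2+\iint|\nabla f|^2\Big).
\end{equation}

\section{A factorization of the Jacobian}\label{sec:factor}

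Fix a regular input, and let $\phi_{st}$ be the flow defined by $\partial_t\phi_{st}=-\dot X_t\circ\phi_{st}$, $\phi_{ss}=\id$. Set
\[\eta_{st}:=-X_{st}+X_{st}\cdot\nabla X_{st}-\LL_{st}.\]
We show in Appendix \ref{app} that there are $h_0\in(0,1]$ and $C$, depending only on $d,\alpha,R$, such that for $0\leq t-s\leq h_0$
\begin{equation}\label{davie}
|\eta_{st}|_{W^{2,\infty}}\leq C(t-s)^\alpha,\qquad|\phi_{st}-\id-\eta_{st}|_{W^{1,\infty}}\leq C(t-s)^{3\alpha}.
\end{equation}
We take $h_0$ so small that both right-hand sides are at most $1/4$. Given an interval $I=[s_0,s_0+h]\subset[0,T]$ with $h\leq h_0$, write $\phi_t=\phi_{s_0t}$ and $\rho_t=\det D\phi_t$.

\begin{proposition}\label{pro:factor}
There are Lipschitz functions $g,m$ on $I\times\T^d$ such that $\rho=e^gm$ and
\begin{equation}\label{factor}
|D\phi-\Id|+|g|+|\nabla g|+|m-1|+h|\partial_tm|\leq Ch^\alpha,
\end{equation}
where $C$ depends only on $d,\alpha,R$.
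\end{proposition}

\begin{proof}
The bound on $D\phi$ is contained in \eqref{davie}. Let $\ell=\log\rho$. By the flow property, $\ell_{st}=(\log\det D\phi_{st})\circ\phi_s$ for $s\leq t$ in $I$. Define
\[\ell'_{st}=\big(\log\det(\Id+D\eta_{st})\big)\circ\phi_s,\qquad\ell''_{st}=\ell_{st}-\ell'_{st}.\]
By \eqref{davie},
\begin{equation}\label{split}
|\ell'_{st}|_{W^{1,\infty}}\leq C(t-s)^\alpha,\qquad|\ell''_{st}|_{L^\infty}\leq C(t-s)^{3\alpha}.
\end{equation}
For a dyadic subinterval $E=[e_-,e_+]$ of $I$ with midpoint $e_0$, let $\tau_E$ be the tent function supported in $E$ with $\tau_E(e_0)=1$. Since $\ell$ is continuous and $\ell_{s_0}=0$, it is the sum of its Faber--Schauder series:
\[\ell_t=\frac{t-s_0}h\,\ell_{s_0,s_0+h}+\frac12\sum_{j\geq0}\ \sum_{|E|=2^{-j}h}\tau_E(t)\big(\ell_{e_-e_0}-\ell_{e_0e_+}\big).\]
Let $g_t$ and $k_t$ be given by the right-hand side with $\ell$ replaced by $\ell'$ and by $\ell''$, respectively. Then $\ell=g+k$. At any time, at most one tent of each generation is non-zero. Hence \eqref{split} gives
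\[|g_t|_{W^{1,\infty}}\leq C\sum_{j\geq0}(2^{-j}h)^\alpha\leq Ch^\alpha,\qquad|\partial_tk|\leq C\sum_{j\geq0}(2^{-j}h)^{3\alpha-1}\leq Ch^{3\alpha-1},\]
where the second series converges because $3\alpha>1$. As $k_{s_0}=0$, the function $m=e^k$ satisfies \eqref{factor}. Finally, $\ell$ is Lipschitz in $(t,y)$ since the input is regular. Therefore $g=\ell-k$ is Lipschitz in time and $k=\ell-g$ is Lipschitz in space. These two Lipschitz constants depend on $\dot X$, and will not enter any estimate.
\end{proof}

We decrease $h_0$ so that the right-hand side of \eqref{factor} is at most $1/100$. Suppose that $\partial_tU=\dv F+f+\dot X\cdot\nabla U$ on $I$. By a change of variables, $W=U\circ\phi$ solves
\begin{equation}\label{change}
\rho\,\partial_tW=\dv\big(\rho\,(D\phi)^{-1}F\circ\phi\big)+\rho\,f\circ\phi.
\end{equation}
Multiplying by $e^{-g}$, we obtain
\begin{equation}\label{lagr}
m\,\partial_tW=\dv\hat F+\nabla g\cdot\hat F+\hat f,\qquad\hat F=m(D\phi)^{-1}F\circ\phi,\quad\hat f=m\,f\circ\phi.
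\end{equation}
If $F=\bar a\nabla U$ with $\bar a$ as in Assumption \ref{ass:A}, then $\hat F=A\nabla W$, where the symmetric matrix $A=m(D\phi)^{-1}(\bar a\circ\phi)(D\phi)^{-\top}$ has eigenvalues in $[\lambda/2,2/\lambda]$. We refer to \eqref{lagr} as the \emph{Lagrangian form} of the equation on $I$.

\section{H\"older continuity: proof of Theorem \ref{thm:holder}}\label{sec:holder}

Let $U$ solve $\partial_tU=\dv(\bar a\nabla U)+\dot X\cdot\nabla U$ with a regular input and $U_0\in L^2$. Its Lagrangian form on an interval $I$ of length $h\leq h_0$ is
\begin{equation}\label{W}
m\,\partial_tW=\dv(A\nabla W)+\nabla g\cdot A\nabla W.
\end{equation}
The next lemma is classical when $m=1$. We give the proof to make clear that $\nabla m$ plays no role.

\begin{lemma}\label{lem:local}
There are $C$ and $\gamma\in(0,1)$, depending only on $d$ and $\lambda$, such that whenever $Q_{2r}\subset I\times\T^d$,
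\begin{align}
\sup_{Q_r}W^2&\leq Cr^{-d-2}\iint_{Q_{2r}}W^2,\label{sup}\\
\osc_{Q_{\theta r}}W&\leq C\theta^\gamma\osc_{Q_r}W\qquad(0<\theta\leq1),\label{osc}\\
\Big(\osc_{Q_r}W\Big)^2&\leq Cr^{-d}\iint_{Q_{2r}}|\nabla W|^2.\label{oscgrad}
\end{align}
\end{lemma}

\begin{proof}
Since $r^2\leq h\leq1$, parabolic scaling reduces the proof to the case where $r=1$, $t_0=0$ and $|m-1|,|\partial_tm|,|\nabla g|\leq1/100$.

\emph{Step 1: boundedness.} Let $\Phi=\Phi(W)$ be a non-negative, convex, Lipschitz function of $W$. It is a subsolution of \eqref{W}. Testing with $(\Phi-k)_+\zeta^2$, where $k\geq0$ and $\zeta$ is a cut-off, gives
\[\sup_t\int(\Phi-k)_+^2\zeta^2+\iint\big|\nabla\big((\Phi-k)_+\zeta\big)\big|^2\leq C\iint(\Phi-k)_+^2\big(\zeta^2+|\nabla\zeta|^2+\zeta|\partial_t\zeta|\big).\]
Let $Y_j$ be the integral of $(\Phi-K(1-2^{-j}))_+^2$ over $Q_{1+2^{-j-1}}$. By \eqref{sobolev} and the inequalities of H\"older and Chebyshev,
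\[Y_{j+1}\leq C\,16^jK^{-4/(d+2)}Y_j^{1+2/(d+2)}.\]
So $Y_j\to0$ if $K^2$ is a large enough multiple of $Y_0$, that is,
\begin{equation}\label{dg}
\sup_{Q_1}\Phi^2\leq C\iint_{Q_{3/2}}\Phi^2.
\end{equation}
The choice $\Phi=|W|$ gives \eqref{sup}.

\emph{Step 2: decay of the oscillation.} By iteration, it is enough to show that $0\leq W\leq1$ on $Q_2$ implies $\osc_{Q_1}W\leq1-\delta$, with $\delta=\delta(d,\lambda)>0$. Replacing $W$ by $1-W$ if necessary, we assume that $W_{-4}\geq1/2$ on at least half of $B_2$.

For $0<\delta<\kappa\leq1/2$, let $\Phi(z)=\log_+\frac\kappa{z+\delta}$ and $l=\log(\kappa/\delta)$. On $[0,1]$ we have $0\leq\Phi\leq l$ and $\Phi''\geq(\Phi')^2$ in the sense of measures. Let $B'$ be the ball concentric with $B_2$ such that $|B'|=0.9|B_2|$. It contains $B_{3/2}$. Fix $\zeta\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B'$. Testing \eqref{W} with $\Phi'(W)\zeta^2$ and using Young's inequality, we get for $t\in[-4,0]$
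\begin{equation}\label{log}
\begin{aligned}
\int(m\Phi)_t\zeta^2+c\int_{-4}^t\!\int|\nabla\Phi|^2\zeta^2&\leq\int(m\Phi)_{-4}\zeta^2+\iint_{Q_2}|\partial_tm|\Phi+C\\
&\leq0.55\,l\,|B_2|+C.
\end{aligned}
\end{equation}
Observe that $\Phi\geq l-\log2$ where $W\leq\delta$.

First take $\kappa=1/2$ and $\delta=\delta_1(d,\lambda)$ small. Then \eqref{log} gives $|\{W_t\leq\delta_1\}\cap B'|\leq0.6|B_2|$. Hence $|\{W_t>\delta_1\}\cap B'|\geq0.3|B_2|$ for all $t\in[-4,0]$.

Next take $\kappa=\delta_1$. The new function $\Phi$ vanishes on these sets. By \eqref{dg}, Poincar\'e's inequality on $B'$ and \eqref{log}, we have $\sup_{Q_1}\Phi\leq C(1+l)^{1/2}$. For $\delta=\delta(d,\lambda)$ small this is less than $l-\log2$. So $W>\delta$ on $Q_1$, as required.

\emph{Step 3: proof of \eqref{oscgrad}.} With $\zeta$ as in Step 2, put $\bar W(t)=\int mW\zeta/\int m\zeta$. Poincar\'e's inequality gives $|W_t-\bar W(t)|_{L^2(B_2)}\leq C|\nabla W_t|_{L^2(B_2)}$. By \eqref{W},
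\[\bar W'\int m\zeta=\int\partial_tm\,(W-\bar W)\zeta+\int A\nabla W\cdot(\zeta\nabla g-\nabla\zeta),\]
so that $|\bar W'(t)|\leq C|\nabla W_t|_{L^2(B_2)}$. It follows that $\iint_{Q_2}|W-\bar W(0)|^2\leq C\iint_{Q_2}|\nabla W|^2$. Now apply \eqref{dg} to $|W-\bar W(0)|$.
\end{proof}

\begin{lemma}\label{lem:global}
For $p\in[2,\infty)$ and $t\in(0,T]$,
\[|U_t|_{L^2}\leq(1+Ct^\alpha)|U_0|_{L^2},\qquad\int_0^T|\nabla U|_{L^2}^2\leq C|U_0|^2_{L^2},\qquad|U_t|_{L^\infty}\leq Ct^{-\frac d{2p}}|U_0|_{L^p}.\]
\end{lemma}

\begin{proof}
By density we may assume that $U_0$, and hence $U$, is bounded. Testing \eqref{W} with $p|W|^{p-2}W$ and using \eqref{factor},
\[\frac{\dd}{\dd t}\int m|W|^p+\frac{p(p-1)}2\int|W|^{p-2}A\nabla W\cdot\nabla W\leq Ch^{\alpha-1}\int m|W|^p.\]
Moreover $\int|U|^p=\int e^gm|W|^p$, with $|g|\leq Ch^\alpha$. Thus $|U|_{L^p}^p$ grows at most by a factor $e^{Ch^\alpha}$ on an interval of length $h\leq h_0$. Covering $[0,T]$ by finitely many such intervals gives the first two bounds, as well as $\sup_t|U_t|_{L^p}\leq C|U_0|_{L^p}$. The third bound follows from this, H\"older's inequality, and \eqref{sup} with $4r^2=\min\{t,h_0\}$.
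\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
We first prove \eqref{holder} for $U$. Let $h=\min\{\tau/2,h_0\}$ and $I=[t-h,t]$. By Lemma \ref{lem:global}, $|U|\leq C_\tau|U_0|_{L^2}$ on $[\tau/2,T]\times\T^d$, so we may assume that $(s,y)$ is close to $(t,x)$. Write $x=\phi_t(x')$ and $y=\phi_s(y')$. By \eqref{davie},
\[|x'-y'|\leq C|x-\phi_{st}(y)|\leq C\big(|x-y|+|t-s|^\alpha\big).\]
Since $|t-s|^{1/2}\leq|t-s|^\alpha$, the claim follows from \eqref{osc} on cylinders with vertex $(t,x')$.

Now let $u$ be an energy solution. Its frozen approximations are uniformly bounded on $[\tau,T]\times\T^d$ and satisfy \eqref{holder} uniformly in $n$. By Proposition \ref{pro:linear} and the Arzel\`a--Ascoli theorem,
\begin{equation}\label{uniform}
u^n\to u\quad\text{uniformly on }[\tau,T]\times\T^d,\text{ for every }\tau>0.
\end{equation}
Hence $u$ satisfies \eqref{holder}.
\end{proof}

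The first bound of Lemma \ref{lem:global} also passes to the limit. Together with weak continuity, it shows that every energy solution satisfies
\begin{equation}\label{initial}
u_t\to u^0\quad\text{strongly in }L^2\text{ as }t\to0.
\end{equation}

\section{Uniqueness: proof of Theorem \ref{thm:unique}}\label{sec:unique}

In this section, constants may depend on all the quantities listed in Theorem \ref{thm:unique}. We treat the positive part. For the negative part, change the signs of $v$, $J$ and $\mathcal A$ below. Let $M(t)=|(u^1_t-u^2_t)_+|_{L^1}$. The theorem reduces to the following estimate.

\begin{proposition}\label{pro:step}
In each of the cases \ref{i}--\ref{iii}, there are $h_1\in(0,h_0/2]$ and $C$ such that for $0<h\leq h_1$ and $3h\leq s\leq T$,
\begin{equation}\label{step}
\sup_{[s-h,s]}M\leq\exp\big(Ch^\alpha(1+|\log h|)\big)\sup_{[s-2h,s-h]}M.
\end{equation}
\end{proposition}

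\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $s_0=T$, $\bar h_k=\min\{s_k/3,h_1\}$ and $s_{k+1}=s_k-\bar h_k$. After finitely many steps, $s_k$ and $\bar h_k$ decrease geometrically. So $\sum_k\bar h_k^\alpha(1+|\log\bar h_k|)$ is finite, and \eqref{step} gives $\sup_{[0,T]}M\leq C\sup_{[0,s_k]}M$ with $C$ independent of $k$. By \eqref{initial}, the right-hand side tends to $CM(0)$. This proves \eqref{stab}. Existence is \cite[Theorem 1.9]{H}.
\end{proof}

The rest of the section proves Proposition \ref{pro:step}.

\subsection{The equation for the positive part}
Fix $s,h$ and let $I=[s-2h,s]\subset[h,T]$. Put $a^i=a(t,x,u^i)$, and let $u^{i,n}$ be the frozen approximations of $u^i$. By \eqref{uniform},
\[\eps=\eps_n:=\frac1n+\sum_{i=1,2}\ \sup_{I\times\T^d}|u^{i,n}-u^i|\longrightarrow0.\]
We work at fixed $n$, with constants independent of $n$, and write $X=X(n)$, $U=u^{2,n}$ and $v=u^{1,n}-u^{2,n}$. On $I\times\T^d$ the functions $U$ and $v$ are bounded, and
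\[\partial_tv=\dv J+\dot X\cdot\nabla v,\qquad J=a^1\nabla v+(a^1-a^2)\nabla U,\qquad|a^1-a^2|\leq L(|v|+\eps).\]
Let $\beta(z)=\eps+\frac12\big(z+\sqrt{z^2+\eps^2}\big)$. This function is increasing and convex, and
\begin{equation}\label{beta}
\eps\leq\beta-z_+\leq2\eps,\qquad\beta'\leq1,\qquad(|z|+\eps)\beta'\leq2\beta,\qquad(|z|+\eps)^2\beta''\leq\eps.
\end{equation}
Define
\[V=\beta(v),\qquad G=\beta'(v)J,\qquad f=\frac{\eps L^2}{2\lambda}|\nabla U|^2,\qquad\nu=\beta''(v)\nabla v\cdot J+f.\]
The chain rule, \eqref{beta} and Young's inequality give
\begin{equation}\label{V}
\begin{gathered}
\partial_tV=\dv G+f-\nu+\dot X\cdot\nabla V,\\
|G-a^1\nabla V|\leq2LV|\nabla U|,\qquad\nu\geq\tfrac\lambda2\beta''(v)|\nabla v|^2.
\end{gathered}
\end{equation}
By Lemma \ref{lem:global}, $\iint f\leq C\eps$. Also, $|V_t|_{L^1}\to M(t)$ uniformly on $I$ as $n\to\infty$.

\subsection{An $L^1$ estimate on the flux}\label{subsec:flux}
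In this subsection and the next we use the Lagrangian form \eqref{lagr} on $I$. We keep the letters $V,G,f,\nu$ for the transformed quantities and set $W=U\circ\phi$. Thus
\begin{equation}\label{VW}
m\,\partial_tV=\dv G+\nabla g\cdot G+f-\nu,\qquad m\,\partial_tW=\dv(A_2\nabla W)+\nabla g\cdot A_2\nabla W.
\end{equation}
Since $V\geq\eps$, we have, with $C=C(d,\lambda)$,
\begin{equation}\label{structure}
|G-A_1\nabla V|\leq CLV|\nabla W|,\qquad0\leq f\leq CL^2V|\nabla W|^2,\qquad\nu\geq0.
\end{equation}
The symmetric matrices $A_1,A_2$ have eigenvalues in $[\lambda/2,2/\lambda]$. We denote by $Q_r^t$ the part of $Q_r$ that lies before time $t$.

\begin{lemma}\label{lem:flux}
There are $N_0\geq1$ and $C$, depending only on $d$ and $\lambda$, with the following property. If $Q_{2r}\subset I\times\T^d$ and $\osc_{Q_{2r}}W\leq1/(N_0L)$, then for every $t$
\[\iint_{Q_r^t}|G|\leq\frac Cr\iint_{Q^t_{2r}}V.\]
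\end{lemma}

\begin{proof}
Parabolic scaling multiplies $G$ by $r$ and preserves \eqref{VW} and \eqref{structure}. So we take $r=1$ and $|m-1|,|\partial_tm|,|\nabla g|\leq1/100$. Let $c$ be a value of $W$ in $Q_2$, and put
\[\Gamma=\Gamma(W)=1+N_0L^2(W-c)^2.\]
On $Q_2$ we have $1\leq\Gamma\leq2$, $|\Gamma'|\leq2L$ and $\Gamma''=2N_0L^2$. For a cut-off $\zeta$ on $Q_2$, set
\[D_1=|\nabla V|\zeta,\qquad D_2=LV|\nabla W|\zeta,\qquad D_3=V(\zeta+|\nabla\zeta|).\]
By \eqref{structure}, $|G|\zeta\leq C(D_1+D_2)$. We have
\[\frac{\dd}{\dd t}\int mV^2\Gamma\zeta^2=\int V^2\Gamma\,\partial_t(m\zeta^2)+\langle m\partial_tV,2V\Gamma\zeta^2\rangle+\langle m\partial_tW,V^2\Gamma'\zeta^2\rangle.\]
The gradients of the two test functions are
\begin{align*}
\nabla(2V\Gamma\zeta^2)&=2\Gamma\zeta^2\nabla V+2V\Gamma'\zeta^2\nabla W+4V\Gamma\zeta\nabla\zeta,\\
\nabla(V^2\Gamma'\zeta^2)&=V^2\Gamma''\zeta^2\nabla W+2V\Gamma'\zeta^2\nabla V+2V^2\Gamma'\zeta\nabla\zeta.
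\end{align*}
Hence \eqref{VW} and \eqref{structure} give, with $C=C(d,\lambda)$ independent of $N_0$,
\begin{align*}
\langle m\partial_tV,2V\Gamma\zeta^2\rangle&\leq\int-\lambda D_1^2+C(D_1+D_2)(D_2+D_3),\\
\langle m\partial_tW,V^2\Gamma'\zeta^2\rangle&\leq\int-\lambda N_0D_2^2+CD_2(D_1+D_3).
\end{align*}
Fix $N_0=N_0(d,\lambda)$ so large that the sum of the two integrands is at most $-\frac\lambda2(D_1^2+D_2^2)+CD_3^2$.

Now choose $\zeta=\xi^{d+4}$, where $\xi$ is a fixed cut-off on $Q_2$ equal to $1$ on $Q_1$. All norms below are taken on $Q_2^t$. Put $Y=\|V\xi^{d+3}\|_{L^2}$. Integration in time yields
\begin{equation}\label{cacc}
\sup_{t'\leq t}\int(V\zeta)_{t'}^2+\|\nabla(V\zeta)\|_{L^2}^2+\|G\zeta\|_{L^2}^2\leq CY^2.
\end{equation}
By \eqref{sobolev}, $\|V\zeta\|_{L^q}\leq CY$ for $q=2+4/d$. With $\theta=\frac{d+2}{d+4}$ we have $\frac12=\frac\theta q+1-\theta$ and $V\xi^{d+3}\leq(V\zeta)^\theta V^{1-\theta}$. So H\"older's inequality gives $Y\leq CY^\theta\|V\|_{L^1}^{1-\theta}$, that is, $Y\leq C\|V\|_{L^1}$. The lemma follows from the bound on $G\zeta$ in \eqref{cacc}.
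\end{proof}

\subsection{Cases \ref{i} and \ref{ii}}
For $j\geq2$, let $r_j=2^{-j}\sqrt h$ and divide $(s-h,s]$ into $4^j$ intervals $E=(t_E-r_E^2,t_E]$, where $r_E=r_j$. These form the $j$-th generation. Call $E$ \emph{good} if
\[\osc_{Q_{2r_E}(t_E,y)}W\leq\frac1{N_0L}\qquad\text{for all }y\in\T^d.\]
Put $\hat E=[t_E-4r_E^2,t_E]\subset I$. If $E$ is good, integrating the estimate of Lemma \ref{lem:flux} over the centres $y$ gives
\begin{equation}\label{slab}
\int_{E\cap[0,t]}|G|_{L^1}\leq\frac C{r_E}\int_{\hat E\cap[0,t]}|V|_{L^1}\qquad\text{for every }t.
\end{equation}

\begin{lemma}\label{lem:cover}
In cases \ref{i} and \ref{ii}, the interval $(s-h,s]$ has a finite cover $\mathcal E$ by good intervals such that $\sum_{E\in\mathcal E}r_E\leq C(1+|\log h|)$.
\end{lemma}

\begin{proof}
Let $K=\sup_{I\times\T^d}|W|$. By \eqref{osc} with $r=\sqrt h/2$, the oscillations attached to the $j$-th generation are at most $C2^{-j\gamma}K$. So there is a generation $j_*$, with
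\[2^{j_*}\leq C(1+K)^{1/\gamma},\]
all of whose intervals are good.

In case \ref{i}, Lemma \ref{lem:global} gives $K\leq Ch^{-d/(2p_*)}\leq Ch^{-\gamma/2}$. We let $\mathcal E$ be the generation $j_*$, and find $\sum r_E=2^{j_*}\sqrt h\leq C$.

In case \ref{ii}, we have $K\leq Ch^{-1/4}$, so $j_*\leq C(1+|\log h|)$. Let $\mathcal E$ consist of the good intervals that are maximal for inclusion. Let $n_j$ be the number of intervals of generation $j$ that are not good. For each of these, \eqref{oscgrad} with $d=1$ gives
\[r_j\leq C\int_{t_E-16r_j^2}^{t_E}|\nabla W|_{L^2}^2\,\dd t.\]
Within one generation, the domains of integration overlap at most $16$ times. Therefore $n_jr_j\leq C$ by Lemma \ref{lem:global}. An element of $\mathcal E$ either belongs to generation $2$, or is one of the four children of an interval that is not good. Consequently
\[\sum_{E\in\mathcal E}r_E\leq16r_2+\sum_{2\leq j<j_*}4n_jr_{j+1}\leq Cj_*.\qedhere\]
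\end{proof}

Let $\mathcal M(t)=\int m_tV_t\,\dd y$. Integrate the first equation of \eqref{VW} over $[s-h,t]\times\T^d$, and use \eqref{factor}, \eqref{slab} and $\nu\geq0$. We obtain
\[\mathcal M(t)\leq\sup_{[s-2h,s-h]}\mathcal M+C\eps+\int_{s-2h}^tk\,\mathcal M,\qquad k:=Ch^{\alpha-1}+Ch^\alpha\sum_{E\in\mathcal E}\frac{\mathbf 1_{\hat E}}{r_E},\]
for $t\in[s-h,s]$. The same inequality is trivial for $t\in[s-2h,s-h]$. By Lemma \ref{lem:cover}, $\int_Ik\leq Ch^\alpha(1+|\log h|)$. Gronwall's lemma yields
\[\sup_I\mathcal M\leq\exp\big(Ch^\alpha(1+|\log h|)\big)\Big(\sup_{[s-2h,s-h]}\mathcal M+C\eps\Big).\]
Since $m=e^{-g}\rho$, the quantity $\mathcal M(t)$ agrees with $|\beta(v_t)|_{L^1}$ up to a factor $e^{\pm Ch^\alpha}$. Letting $n\to\infty$ proves \eqref{step} in cases \ref{i} and \ref{ii}.

\subsection{Case \ref{iii}}
We return to the original coordinates and to \eqref{V}. Define the matrix
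\[\mathcal A=\int_{u^{2,n}}^{u^{1,n}}a(t,x,z)\,\dd z,\qquad|\mathcal A|\leq C|v|.\]
Since $a$ is Lipschitz in $x$, the chain rule (applied after mollifying $a$ in $x$) shows that $\dv\mathcal A$ differs from $a(t,x,u^{1,n})\nabla u^{1,n}-a(t,x,u^{2,n})\nabla u^{2,n}$ by at most $C|v|$. Hence
\[|J-\dv\mathcal A|\leq C|v|+L\eps\big(|\nabla u^{1,n}|+|\nabla u^{2,n}|\big).\]
Write
\[G=\dv\big(\beta'(v)\mathcal A\big)-\beta''(v)\mathcal A\nabla v+\beta'(v)(J-\dv\mathcal A).\]
By \eqref{beta} and \eqref{V}, we have $\beta'(v)|v|\leq2V$ and $\beta''(v)|v||\nabla v|\leq\eps+2\nu/\lambda$. Put $t_0=s-h$. Using Lemma \ref{lem:global} for the gradient terms, we get for $t\in[t_0,s]$
\[\int_{t_0}^t|\dv G+f-\nu|_{W^{-2,1}}\leq C\Big(\sup_{[t_0,s]}|V|_{L^1}+\int_{t_0}^t|\nu|_{L^1}+\eps\Big).\]
Now apply Proposition \ref{pro:rem} with $p=1$, and test the expansion of $V$ against the constant $1$. As $|\langle(B^1_{t_0t}+B^2_{t_0t})V_{t_0},1\rangle|\leq Ch^\alpha|V_{t_0}|_{L^1}$, this gives for small $h$
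\[|V_t|_{L^1}+\int_{t_0}^t|\nu|_{L^1}\leq|V_{t_0}|_{L^1}+C\eps+Ch^\alpha\Big(\sup_{[t_0,s]}|V|_{L^1}+\int_{t_0}^t|\nu|_{L^1}\Big).\]
If $Ch_1^\alpha\leq1/2$, the integral of $\nu$ is absorbed. Taking the supremum over $t$ and letting $n\to\infty$, we find $\sup_{[t_0,s]}M\leq(1-Ch^\alpha)^{-1}M(t_0)$. This completes the proof of Proposition \ref{pro:step}.\hfill$\square$

\section{Non-uniqueness: proof of Theorem \ref{thm:non}}\label{sec:non}

It is enough to treat $d=2$. In higher dimensions, one takes solutions independent of $x_3,\dots,x_d$ and completes $a$ by an identity block. In this section constants are independent of $t\in(0,T]$. We decrease $T\leq1/2$ finitely many times, each time restricting the objects already constructed.

\subsection{The noise}
Fix $\alpha'\in(\alpha,1/2)$ and $N\geq2/(1-2\alpha')$. Define
\[r=r(t)=t^N,\qquad\Omega(t)=-\frac{t^{1-2N}}{2N-1},\qquad Z_t=r^{2\alpha'}\sin\Omega,\qquad Z_0=0.\]
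Then $\Omega'=r^{-2}$, $|Z|\leq r^{2\alpha'}$ and $|\dot Z|\leq Cr^{2\alpha'-2}$. Using the first bound when $t-s\geq r(t)^2$, and the second otherwise, we see that $Z\in C^{\alpha'}([0,T])$.

Let $\sigma=(1-\cos x_2)e_2$, $X=-Z\sigma$ and $\LL_{st}=\frac12Z_{st}^2\,\sigma\cdot\nabla\sigma$. Mollifications of $Z$ converge in $C^\alpha$, so Assumption \ref{ass:X} holds. The flow $\phi_t$ of $-\dot X$ from time $0$ is the flow of $\sigma$ evaluated at time $Z_t$. It fixes $y_1$ and decreases $\cot(y_2/2)$ by $Z_t$. Its Jacobian is therefore
\begin{equation}\label{rho}
\rho(t,y_2)=\big(1-Z_t\sin y_2+Z_t^2\sin^2(y_2/2)\big)^{-1}=1+Z_ty_2+O(y_2^2).
\end{equation}

We shall construct two solutions of \eqref{lagr_intro} in $\mathcal H:=C([0,T];L^2)\cap L^2(0,T;W^{1,2})$. Since $\nabla\rho$ is bounded here, division by $\rho$ brings a linear equation
\[\rho\,\partial_tq=\dv(A_0\nabla q)+S\]
with uniformly elliptic $A_0$ into the standard form of \cite[Chapter III]{LSU}. For bounded $S$ and $q_0=0$, it has a solution in $\mathcal H$. This solution satisfies $|q_t|_{L^\infty}\leq C\int_0^t|S|_{L^\infty}$, and it is non-negative if $S$ is.

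\subsection{A bump that grows from zero}
Let $P(s)=c\exp(-1/(1-s^2))\mathbf 1_{|s|<1}$, with $\int P=1$. Near the origin of $\T^2$, put
\[\Psi(t,y)=P_1P_2,\qquad P_1=P(y_1/r),\qquad P_2=P(y_2/r-4-\cos\Omega).\]
The support $K_t$ of $\Psi(t,\cdot)$ is a square contained in $r\,([-1,1]\times[2,6])$.

Let $D=(-2,2)\times(1,7)$. For a function $F$ of $(t,y)$, define its blow-up
\[F^{(t)}(\tau,\hat y)=F\big(t+r(t)^2\tau,\,r(t)\hat y\big),\qquad(\tau,\hat y)\in(-1,0]\times D.\]
For small $t$, the functions $\rho^{(t)}$ and $\Psi^{(t)}$ are bounded in $C^2$, and the spatial support of $\Psi^{(t)}$ stays in a fixed compact subset of $D$. We call a symmetric, bounded, uniformly elliptic matrix $A_0(t,y)$ \emph{admissible} if $A_0^{(t)}$ is also bounded in $C^2$ for small $t$.

\begin{proposition}\label{pro:bump}
Let $A_0$ be admissible and $\delta\in(0,1]$. For small $T$, there are $v\in\mathcal H$ and a vector field $H$, with $H(t,\cdot)$ supported in $K_t$, such that
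\[\rho\,\partial_tv=\dv(A_0\nabla v+H),\qquad v_0=0,\qquad0\leq v\leq Ce^{-1/(3t)}.\]
Moreover, on $K_t$,
\[v>0,\qquad|\nabla v|\leq Ce^{-1/(4t)},\qquad|H|\leq Cr^{-1-\delta}v.\]
\end{proposition}

\begin{proof}
\emph{Step 1: the amplitude.} Define $\Lambda(t)>0$ by $\Lambda(T)=1$ and by the requirement that
\[k:=\rho\,\partial_t(\Lambda\Psi)+\Lambda\Psi\]
have zero spatial integral. This means that $\Lambda'/\Lambda=-\big(\int\rho\,\partial_t\Psi+\int\Psi\big)/\int\rho\Psi$. We have
\[\int\Psi=r^2,\qquad\int y_2\Psi=r^3(4+\cos\Omega),\qquad\int|\partial_t\Psi|\leq C.\]
Differentiating the first two identities and using \eqref{rho}, we find
\[\int\rho\,\partial_t\Psi=-Zr\sin\Omega+O(r^2/t),\qquad\int\rho\Psi=r^2(1+O(r)).\]
It follows that
\begin{equation}\label{rate}
\Lambda'/\Lambda=r^{2\alpha'-1}\sin^2\Omega+O(1/t).
\end{equation}
By the choice of $N$, $r^{2\alpha'-1}\geq t^{-2}$. An integration by parts shows that $\int_t^Ts^{-2}\cos(2\Omega(s))\dd s$ is bounded. Hence $\log\Lambda(t)\leq-\frac1{2t}+C|\log t|$, and so
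\begin{equation}\label{small}
\Lambda(t)\leq Ce^{-1/(3t)}.
\end{equation}
By \eqref{rate} we also have $|\Lambda'/\Lambda|\leq C/r$. In particular, $\Lambda$ is comparable to $\Lambda(t)$ on $[t-r^2,t]$.

\emph{Step 2: the flux.} Since $|P'|\leq C_\delta P^{1-\delta/2}$, we have $|k|\leq C\Lambda r^{-2}\Psi^{1-\delta/2}$. Let $\bar k(y_1)=\int k\,\dd y_2$, and define
\[\tilde H_1=\frac{P_2}r\int_{-\infty}^{y_1}\bar k\,\dd y_1',\qquad\tilde H_2=\int_{-\infty}^{y_2}\Big(k-\frac{P_2}r\,\bar k\Big)\dd y_2'.\]
Then $\dv\tilde H=k$. Both integrands have zero integral over the whole line. So $\tilde H$ is supported in $K_t$, and each integral can be computed from the nearer edge of $K_t$. As $P$ is monotone on each side of the origin, we obtain $|\tilde H|\leq C\Lambda r^{-1}\Psi^{1-\delta/2}$. Therefore $H:=\tilde H-A_0\nabla(\Lambda\Psi)$ satisfies
\begin{equation}\label{H}
|H|\leq C\Lambda r^{-1}\Psi^{1-\delta/2}\leq Cr^{-1-\delta}\Lambda(\Psi+r^2).
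\end{equation}

\emph{Step 3: the tail.} Let $q$ solve $\rho\,\partial_tq=\dv(A_0\nabla q)+\Lambda\Psi$ with $q_0=0$, and put $v=\Lambda\Psi+q$. Then
\[\rho\,\partial_tv=k+\dv(A_0\nabla q)=\dv(A_0\nabla v+H).\]
By \eqref{small}, $v\in\mathcal H$, $v_0=0$ and $0\leq q\leq v\leq Ce^{-1/(3t)}$.

Fix $t$ and let $\tilde q=q^{(t)}/(r^2\Lambda(t))\geq0$. On $(-1,0]\times D$,
\[\rho^{(t)}\partial_\tau\tilde q=\dv\big(A_0^{(t)}\nabla\tilde q\big)+S,\qquad S=(\Lambda\Psi)^{(t)}/\Lambda(t).\]
The source $S$ is non-negative, bounded and Lipschitz, and its integral on each time slice is bounded below, all uniformly in $t$. The interior Schauder estimate bounds $|\nabla\tilde q(0,\cdot)|$ on compact subsets of $D$ by $C(1+\sup\tilde q)$. Hence, on $K_t$,
\[|\nabla v|\leq Cr^{-1}e^{-1/(3t)}\leq Ce^{-1/(4t)}.\]
For the lower bound, fix $0\leq\zeta\in C_c^\infty((-\frac34,-\frac12)\times D)$ such that $\iint S\zeta\geq c$ for all small $t$. Then
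\[c\leq\iint S\zeta=-\iint\tilde q\,\Big(\partial_\tau(\rho^{(t)}\zeta)+\dv\big(A_0^{(t)}\nabla\zeta\big)\Big)\leq C\iint_{\operatorname{supp}\zeta}\tilde q.\]
The weak Harnack inequality \cite{Trudinger} says that the integral of a non-negative supersolution over an interior cylinder is at most a constant times its infimum over a strictly later interior cylinder. Applied to $\tilde q$, it gives $q\geq cr^2\Lambda$ on $K_t$. Thus $v\geq c\Lambda(\Psi+r^2)$ on $K_t$, and \eqref{H} completes the proof.
\end{proof}

\subsection{A solution with a large gradient}\label{subsec:singular}

\begin{lemma}\label{lem:singular}
Let $p\in[2,\infty)$. For small $T$, there are $\mu\in(0,1)$, an admissible matrix $A_0$, and a solution $w\in\mathcal H$ of $\rho\,\partial_tw=\dv(A_0\nabla w)$, such that $w_0\in L^p$ and $|\nabla w|\geq cr^{-1-\mu}$ on $K_t$.
\end{lemma}

\begin{proof}
Use polar coordinates $(\varrho,\theta)$ in the disc $B_3\subset\T^2$. Set
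\[\kappa=\frac1p,\qquad\mu=\frac\kappa{4N},\qquad f=\varrho^\mu(4t+\varrho^2)^{-\kappa/2},\qquad s=\frac{\varrho^2}{4t+\varrho^2}\in[0,1].\]
From $\varrho\,\partial_\varrho\log f=\mu-\kappa s$ and $\varrho\,\partial_\varrho s=2s(1-s)$ we get
\begin{equation}\label{f}
\varrho^2\Delta f=\big((\mu-\kappa s)^2-2\kappa s(1-s)\big)f,\qquad\varrho^2\partial_tf=-2\kappa sf.
\end{equation}
Let $\bar\rho(t,y_2)=\int_0^1\rho(t,\tau y_2)\dd\tau$. Since $y_2=\varrho\sin\theta$, we have $\partial_\theta(\bar\rho\sin\theta)=\rho\cos\theta$. Define
\[b=(\mu-\kappa s)^2+2\kappa s^2+2\kappa s(\bar\rho-1),\qquad A_0=e_\varrho\otimes e_\varrho+b\,e_\theta\otimes e_\theta\quad\text{in }B_3,\]
and $A_0=\Id$ outside $B_3$. The sum of the first two terms of $b$ has a positive minimum over $s\in[0,1]$, and $\bar\rho\to1$ uniformly as $t\to0$. So $A_0$ is uniformly elliptic for small $T$. It is admissible, because $D$ stays away from the origin.

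By \eqref{f}, in $B_3\setminus\{0\}$,
\[\dv\big(A_0\nabla(f\cos\theta)\big)=\Delta f\cos\theta-\varrho^{-2}f\,\partial_\theta(b\sin\theta)=\rho\,\partial_tf\cos\theta.\]
Moreover $|\nabla(f\cos\theta)|\leq Ct^{-\kappa/2}\varrho^{\mu-1}$. This bound is square integrable in $(t,y)$. It also shows that the flux through small circles about the origin tends to zero, so the equation holds weakly in all of $B_3$. Finally, $0\leq f\leq\varrho^{\mu-\kappa}\in L^p(B_3)$, so $f\cos\theta\in C([0,T];L^2(B_3))$ by dominated convergence.

Let $\chi$ be smooth, radial, equal to $1$ on $B_1$ and supported in $B_2$. Then $\chi f\cos\theta$ solves the equation on $\T^2$ up to a bounded source supported in $B_2\setminus B_1$. Let $\tilde w$ be the solution with the opposite source and zero datum, and put $w=\chi f\cos\theta+\tilde w$. The function $\tilde w$ is bounded and solves the homogeneous equation in $B_1$. The interior estimate for $\tilde w^{(t)}$ thus gives $|\nabla\tilde w|\leq C/r$ on $K_t$. On $K_t$ we also have $2r\leq\varrho\leq7r$ and $\sin\theta\geq c$, so
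\[|\nabla(f\cos\theta)|\geq\frac{f\sin\theta}\varrho\geq c\,r^{\mu-1}t^{-\kappa/2}=c\,r^{-1-\mu}.\]
The lemma follows after decreasing $T$.
\end{proof}

\subsection{Conclusion}
For \ref{a}, take $A_0$ and $w$ from Lemma \ref{lem:singular}, and let $\delta=\mu/2$. For \ref{b}, take
\[A_0=\rho\,\Id,\qquad w=e^{-t}\sin y_1,\qquad\delta=1.\]
In the latter case $\rho\,\partial_tw=\dv(A_0\nabla w)$ because $\rho$ does not depend on $y_1$, and $|\nabla w|\geq1/2$ on $K_t$ for small $t$.

In both cases, let $v,H$ be given by Proposition \ref{pro:bump}, and put $\xi=\nabla(w+v)$. For small $T$ we have $|\xi|\geq\frac12|\nabla w|$ on $K_t$. On $K_t$, define the symmetric matrix
\[\Theta=\frac{H\otimes\xi+\xi\otimes H}{|\xi|^2}-\frac{(H\cdot\xi)\,\xi\otimes\xi}{|\xi|^4}.\]
It satisfies $\Theta\xi=H$ and $|\Theta|\leq3|H|/|\xi|$. Therefore
\begin{equation}\label{Theta}
|\Theta|\leq Cr^{\mu/2}v\quad\text{in case \ref{a}},\qquad|\Theta|\leq Cr^{-2}v\quad\text{in case \ref{b}}.
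\end{equation}
Set
\[A(t,y,z)=A_0(t,y)+\Theta(t,y)\sin\Big(\frac\pi2\,\frac{z-w(t,y)}{v(t,y)}\Big)\qquad\text{for }y\in K_t,\]
and $A=A_0$ elsewhere. Since $v\leq Ce^{-1/(3t)}$, the matrix $\Theta$ tends to zero uniformly as $t\to0$. So $A$ is uniformly elliptic for small $T$, and it is smooth in $z$. In case \ref{a}, \eqref{Theta} gives $|\partial_zA|\leq C|\Theta|/v\leq C$. In case \ref{b}, the $(1-\epsilon)$-H\"older seminorm of $A$ in $z$ is at most
\[C|\Theta|v^{\epsilon-1}\leq Ct^{-2N}e^{-\epsilon/(3t)}\leq C_\epsilon.\]
By construction,
\[A(t,y,w)\nabla w=A_0\nabla w,\qquad A(t,y,w+v)\nabla(w+v)=A_0\nabla(w+v)+H.\]
Hence $w^1=w$ and $w^2=w+v$ are two distinct solutions of \eqref{lagr_intro} in $\mathcal H$ with the same datum.

It remains to undo the change of variables. Define
\[u^i_t=w^i_t\circ\phi_t^{-1},\qquad a(t,\phi_t(y),z)=\rho^{-1}\,D\phi_t\,A(t,y,z)\,(D\phi_t)^\top.\]
The matrix $a$ satisfies Assumption \ref{ass:A} and has the same regularity in $z$ as $A$. The functions $u^i$ belong to $\mathcal H$ and start from $u^0=w_0$. On $(0,T]$ the input is smooth, and by \eqref{change} they are weak solutions there of
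\[\partial_tu=\dv(a(t,x,u)\nabla u)+\dot X\cdot\nabla u.\]
Proposition \ref{pro:rem} with $p=2$ gives, for $0<s\leq t$ with $t-s$ small,
\[|u^{i,\natural}_{st}|_{W^{-3,2}}\leq C\Big((t-s)^{3\alpha}+(t-s)^\alpha\int_s^t|\nabla u^i|_{L^2}\Big).\]
The constant involves the input only through $\|\X\|_\alpha$, so the bound extends to $s=0$ by continuity. The right-hand side is at most $\omega(s,t)^z$ for a control $\omega$ and $z=\min\{3\alpha,1+\alpha\}>1$. Thus $u^1\neq u^2$ are energy solutions in the sense of Definition \ref{def}, and Theorem \ref{thm:non} is proved.\hfill$\square$

\appendix
\section{Davie's estimate for the flow}\label{app}

We prove \eqref{davie}. Write $\|f\|=\max\{|f|_{L^\infty},|Df|_{L^\infty}\}$, with the operator norm on matrices. Let $\LL'_{st}=X_{st}\cdot\nabla X_{st}-\LL_{st}$, so that $\eta=-X+\LL'$. Then
\[|\LL'_{st}|_{W^{2,\infty}}\leq C(t-s)^{2\alpha},\qquad\delta\LL'_{s\theta t}=X_{s\theta}\cdot\nabla X_{\theta t}.\]
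This gives the first bound in \eqref{davie}. With $\psi_{st}=\id+\eta_{st}$, it also gives the identity
\begin{align*}
\psi_{\theta t}\circ\psi_{s\theta}-\psi_{st}={}&-\big(X_{\theta t}\circ\psi_{s\theta}-X_{\theta t}-\eta_{s\theta}\cdot\nabla X_{\theta t}\big)\\
&-\LL'_{s\theta}\cdot\nabla X_{\theta t}+\big(\LL'_{\theta t}\circ\psi_{s\theta}-\LL'_{\theta t}\big).
\end{align*}
By Taylor's formula, using three derivatives of $X$ and two of $\LL'$, each of the three terms has norm $\|\cdot\|$ at most $C(t-s)^{3\alpha}$.

Let $E_{st}=\phi_{st}-\psi_{st}$ and $e(h)=\sup_{t-s\leq h}\|E_{st}\|$. The flow property yields
\[E_{st}=E_{s\theta}+E_{\theta t}\circ\phi_{s\theta}+\big(\eta_{\theta t}\circ\phi_{s\theta}-\eta_{\theta t}\circ\psi_{s\theta}\big)+\big(\psi_{\theta t}\circ\psi_{s\theta}-\psi_{st}\big).\]
The third term has norm at most $C|\eta_{\theta t}|_{W^{2,\infty}}\|E_{s\theta}\|$. Taking for $\theta$ the midpoint of $[s,t]$, we obtain for $h\leq1$
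\begin{equation}\label{recursion}
e(h)\leq2\big(1+C_1h^\alpha+e(h/2)\big)\,e(h/2)+C_1h^{3\alpha},\qquad C_1=C_1(d,\alpha,R).
\end{equation}
Since $3\alpha>1$, we can choose $\epsilon>0$ with $c_1:=2^{1-3\alpha}(1+\epsilon)<1$. Put $C_2=C_1/(1-c_1)$, and choose $h_0\leq1$ with $C_1h_0^\alpha+C_2h_0^{3\alpha}\leq\epsilon$. For $h\leq h_0$, \eqref{recursion} shows that
\[e(h/2)\leq C_2(h/2)^{3\alpha}\quad\Longrightarrow\quad e(h)\leq C_2h^{3\alpha}.\]
Because the input is regular, $e(h)=O(h^2)$ as $h\to0$, with a constant depending on $\dot X$. As $3\alpha<2$, the bound $e(h)\leq C_2h^{3\alpha}$ holds for all sufficiently small $h$. By the implication above, it holds for all $h\leq h_0$. The constants $C_2$ and $h_0$ depend only on $d,\alpha,R$, which proves \eqref{davie}.\hfill$\square$

\end{document}
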